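\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Weak convergence and Prokhorov's theorem for the $S$ topology]{Weak convergence and Prokhorov's theorem\\ for the $S$ topology}
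\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Prokhorov's theorem is shown to hold in both directions, for the ordinary weak topology of measures, on the space of c\`adl\`ag paths with Jakubowski's $S$ topology. Thus a family of laws is relatively compact if and only if the supremum and the numbers of interval crossings are bounded in probability. In particular, the special notion of convergence in distribution introduced together with $S$ in 1997 coincides with ordinary weak convergence. The converse half extends to signed measures, and it only requires test functions which are continuous for the locally convex topology $\Sigma$. The latter is shown to be complete, and is identified as the strongest topology with continuous addition below Skorokhod's topology, modified at the endpoints of the time interval.
\end{abstract}

\maketitle

\section{Introduction}

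A limit theorem for stochastic processes is usually proved by showing that the laws are uniformly tight and then identifying the limit points. Prokhorov's theorem~\cite{Pro56} guarantees that on a Polish space nothing is lost in this way, since uniform tightness is both sufficient and necessary for relative compactness in the weak topology. On the space $D$ of c\`adl\`ag paths $x\colon[0,T]\to\R$, the standard Polish topology is Skorokhod's $J_1$. It has two well-known drawbacks. Addition is not continuous, and compact sets are described by a modulus of continuity which martingale inequalities do not control. What they do control is the supremum of a path and the number $N^{a,b}$ of its upcrossings of an interval $[a,b]$. For a family $\cP$ of laws on $D$, this leads to the condition
\begin{equation}\label{eq:stricker}
  \lim_{R\to\infty}\sup_{P\in\cP}P\big(\|x\|_\infty+N^{a,b}(x)>R\big)=0\quad\text{for all }a<b,
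\end{equation}
which Stricker~\cite{Str85} extracted from the work of Meyer and Zheng~\cite{MZ84}; see also \cite{Kur91}.

In \cite{Jak97a}, Jakubowski constructed a topology $S$ on $D$ for which \eqref{eq:stricker} is exactly uniform tightness. It has since been applied to heavy-tailed limit theorems~\cite{BJL16}, to martingale transport~\cite{GTT17,CKPS21} and to many other problems listed in \cite{Jak18}. However, $(D,S)$ is neither metrizable nor $\sigma$-compact, and outside Polish spaces the converse half of Prokhorov's theorem cannot be taken for granted. It fails on the rationals~\cite{Pre73}. On an infinite-dimensional Hilbert space with its weak topology it fails even for convergent sequences~\cite{Fer67}.

The theory in \cite{Jak97a} is therefore built on a different, a priori stronger, notion of convergence in distribution. It is defined through almost sure representations along subsequences and has tightness built into it. Kiiski~\cite{Kii20} returned to the ordinary weak topology, which is the one needed for convex duality, and derived compactness from tightness; see also \cite{CKPS21}, and \cite{Jak26} for the Riesz representation in general submetric spaces. To the best of our knowledge, two basic questions have remained unanswered. Is \eqref{eq:stricker} necessary for relative compactness in the ordinary weak topology? Is Jakubowski's convergence the same as weak convergence?

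We answer both in the affirmative. In fact, it suffices to test against functions which are continuous for the locally convex topology $\Sigma\subseteq S$ of \cite{Jak18}, and the measures may be signed. We also show that \eqref{eq:stricker} holds as soon as every bounded continuous payoff has a maximising law in $\cP$, so that this assumption cannot be removed from general existence theorems for optimal models. Finally, we explain the special role of $\Sigma$. Jakubowski~\cite{Jak18} proved that every vector topology weaker than a modified Skorokhod topology $mJ_1$ is weaker than $S$, which left the strongest such topology unidentified. We prove that it is $\Sigma$.

All these results rest on approximating a path uniformly by paths of finite variation. The least variation needed for accuracy $c$ is, up to the initial value, the number of crossings of intervals of length $2c$ integrated over all levels. By duality, this quantity is a supremum of continuous affine functionals. Hence a failure of tightness can be detected by a single sequence of linear functionals. We work with real-valued paths on a compact time interval; Remark~\ref{rem:extensions} deals with several dimensions and infinite horizon.

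\medskip

\noindent{\bf Outline:} Section~\ref{sec:paths} is deterministic and contains the duality formula and the characterisation of $\Sigma$. In Section~\ref{sec:laws} we prove Prokhorov's theorem and compare the notions of convergence in distribution.

\section{Truncated variation and linear topologies for c\`adl\`ag paths}\label{sec:paths}

We begin by recalling from \cite{Jak97a,Jak18} the topologies involved and the criterion for compactness.

\subsection{The $S$ topology and its compact sets}

Fix $T\in(0,\infty)$. We write $C\subset D$ for the continuous paths and $V\subset D$ for the paths of finite total variation $\TV$. To $v\in V$ we associate the signed measure $\mathrm{d}v$ on $[0,T]$ which gives mass $v_t$ to $[0,t]$. This identifies $V$, normed by $\|v\|_V:=|v_0|+\TV(v)$, with the dual of $(C,\|\cdot\|_\infty)$.

For $a<b$, let $N^{a,b}(x)$ be the largest $k$ for which there are $t_1<\dots<t_{2k}$ with $x_{t_{2i-1}}<a$ and $x_{t_{2i}}>b$ for all $i\le k$. For $c>0$ we set
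\begin{equation*}
  K_c(x):=\inf\big\{\|v\|_V\,:\,v\in V,\ \|x-v\|_\infty\le c\big\}.
\end{equation*}
This is non-increasing in $c$, and finite because $x$ is a uniform limit of step functions.

\begin{definition}
  We write $x^n\to_S x$ if for every $\epsilon>0$ there are $v^n,v\in V$ such that $\|x^n-v^n\|_\infty\le\epsilon$ for all $n$, $\|x-v\|_\infty\le\epsilon$, and $v^n\to v$ in the weak$^*$ topology of $V$. A set $F\subseteq D$ is closed in the \emph{$S$ topology} if $x^n\in F$ and $x^n\to_S x$ imply $x\in F$.
\end{definition}

\begin{theorem}[{\cite{Jak97a}, see also \cite[Section~2]{Jak18}}]\label{thm:compact}
  For $H\subseteq D$ the following are equivalent:
  \begin{enumerate}
    \item[(i)] every sequence in $H$ has a $\to_S$-convergent subsequence;
    \item[(ii)] $\|\cdot\|_\infty$ and each $N^{a,b}$, $a<b$, are bounded on $H$;
    \item[(iii)] each $K_c$, $c>0$, is bounded on $H$.
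  \end{enumerate}
\end{theorem}

Let $\G:=C\cap V$ and $|g|_*:=|g_T|+\TV(g)$. We define the integral of $g\in\G$ against $x\in D$ through integration by parts,
\begin{equation*}
  \ip{x}{g}:=g_Tx_T-\int_{(0,T]}x_t\dd g_t ,
\end{equation*}
so that $\ip{v}{g}=\int_{[0,T]}g\dd v$ for $v\in V$. For $g\equiv1$ we get $\ip{x}{g}=x_T$. If $g$ equals $1$ on $[0,s]$, equals $0$ on $[t,T]$ and is affine in between, then $\ip{x}{g}$ is the average of $x$ over $[s,t]$. In both cases $|g|_*=1$, so right-continuity gives
\begin{equation}\label{eq:norm}
  \|x\|_\infty=\sup\{\ip{x}{g}\,:\,g\in\G,\ |g|_*\le1\}.
\end{equation}
Splitting $x$ as $v+(x-v)$, we obtain the basic estimate
\begin{equation}\label{eq:basic}
  |\ip{x}{g}|\le K_c(x)\|g\|_\infty+c|g|_*,\qquad c>0 .
\end{equation}
In particular, $\ip{x}{\cdot}$ is continuous for the uniform norm on every $|\cdot|_*$-bounded subset of $\G$.

\begin{definition}
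  A non-empty set $G\subseteq\G$ is \emph{admissible} if it is $|\cdot|_*$-bounded and relatively compact in $C$. The \emph{topology $\Sigma$} is generated by the seminorms\footnote{In \cite[Section~3]{Jak18} the seminorms are $|x_T|$ and $\sup_{g\in G}|\int x\dd g|$, with $g_0=0$. They clearly generate the same topology.}
  \begin{equation*}
    p_G(x):=\sup_{g\in G}|\ip{x}{g}|,\qquad G\text{ admissible}.
  \end{equation*}
\end{definition}

We need two more topologies, both metrizable. First, extend $x\in D$ to $\tilde x\colon[-1,T+1]\to\R$ by the value $0$ on $[-1,0)$ and the value $x_T$ on $[T,T+1]$. Following \cite[Section~4]{Jak18}, $mJ_1$ is the topology induced by $x\mapsto\tilde x$ from the $J_1$ topology on the larger interval. Thus $x^n\to x$ in $mJ_1$ if there are increasing homeomorphisms $\lambda_n$ of $[-1,T+1]$ such that $\lambda_n\to\mathrm{id}$ and $\tilde x^n\circ\lambda_n\to\tilde x$ uniformly.

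Second, let $\G_0\subset\G$ be the countable set of piecewise linear functions with nodes $iT/n$, $0\le i\le n$, for some $n$, and with rational values at the nodes. Enumerating it as $(e_k)_{k\ge1}$, we put
\begin{equation*}
  \rho(x,y):=\sum_{k\ge1}2^{-k}\big(|\ip{x-y}{e_k}|\wedge1\big).
\end{equation*}
By the examples preceding \eqref{eq:norm}, each coordinate $x\mapsto x_t$ is a pointwise limit of functionals $\ip{\cdot}{g}$ with $g\in\G_0$. Hence $\rho$ is a metric. It embeds $D$ into $\R^\N$, so it is separable. We denote its topology by $\rho$ as well.

\subsection{Truncated variation via duality}

The estimate \eqref{eq:basic} is optimal for every path, in the following sense.

\begin{proposition}\label{prop:duality}
  For $x\in D$ and $c>0$,
  \begin{equation}\label{eq:duality}
    K_c(x)=\sup\big\{\ip{x}{g}-c|g|_*\,:\,g\in\G_0,\ \|g\|_\infty\le1\big\}.
  \end{equation}
  In particular, $K_c$ is lower semicontinuous for $\rho$.
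\end{proposition}

\begin{remark}
  The least total variation of a path within distance $c$ of $x$ is the truncated variation $\TV^{2c}(x)$, see \cite{Loc13}. It equals $\int_\R \mathrm{n}^{z,2c}(x)\dd z$, where $\mathrm{n}^{z,2c}(x)$ counts the crossings of $(z-c,z+c)$ in both directions, see \cite{LG14,Loc17}. Therefore
  \begin{equation*}
    \int_\R \mathrm{n}^{z,2c}(x)\dd z\le K_c(x)\le|x_0|+c+\int_\R \mathrm{n}^{z,2c}(x)\dd z ,
  \end{equation*}
  and \eqref{eq:duality} says that crossings can be counted by linear functionals. An estimate in this direction, for a fixed interval, is given in \cite[Section~3]{Jak18}.
\end{remark}

The proof uses a form of the duality between sums and intersections of normed spaces, cf. \cite[Section~2.7]{BL76}. We state it in the generality needed later.

\begin{lemma}\label{lem:split}
  Let $\ell$ be a linear functional on $\G$, $q$ a continuous seminorm on $C$, and $c>0$. Assume that $\ell(g)\le q(g)+c|g|_*$ for all $g\in\G$. Then there is $v\in V$ such that
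  \begin{equation*}
    \Big|\int_{[0,T]}h\dd v\Big|\le q(h)\ \text{ for }h\in C,\qquad|\ell(g)-\ip{v}{g}|\le c|g|_*\ \text{ for }g\in\G .
  \end{equation*}
  If $\ell=\ip{x}{\cdot}$ with $x\in D$, then $\|x-v\|_\infty\le c$.
\end{lemma}

\begin{proof}
  Consider the seminorm $(h,g)\mapsto q(h)+c|g|_*$ on $C\times\G$. It dominates the functional $(g,g)\mapsto\ell(g)$ defined on the diagonal. By the Hahn--Banach theorem this functional has a dominated extension $(h,g)\mapsto\ell_1(h)+\ell_2(g)$. Then $|\ell_1|\le q$, $|\ell_2|\le c|\cdot|_*$, and $\ell=\ell_1+\ell_2$ on $\G$. Being continuous on $C$, the functional $\ell_1$ is represented by some $v\in V$. The last claim follows from \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:duality}]
  Let $R\ge0$ be the supremum in \eqref{eq:duality} with $\G$ in place of $\G_0$. By \eqref{eq:basic}, $R\le K_c(x)$. By homogeneity, $\ip{x}{g}\le R\|g\|_\infty+c|g|_*$ for all $g\in\G$. Lemma~\ref{lem:split} with $q=R\|\cdot\|_\infty$ then gives $K_c(x)\le R$.

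  It remains to pass to $\G_0$. The piecewise linear interpolations of $g\in\G$ at the nodes $iT/n$ converge to $g$ uniformly, and neither of their two norms exceeds that of $g$. If $\|g\|_\infty\le1$, their values at the nodes can be moved to rationals in $[-1,1]$ by a perturbation which is arbitrarily small in both norms. By the continuity noted after \eqref{eq:basic}, the two suprema agree.
\end{proof}

Let $\cF$ be the $\sigma$-field on $D$ generated by the coordinates. The next facts are essentially contained in \cite{Jak97a,Jak18}; we include the short proofs.

\begin{lemma}\label{lem:topologies}
  \begin{enumerate}
    \item[(i)] We have $\rho\subseteq\Sigma\subseteq S\subseteq mJ_1\subseteq J_1$, and the Borel $\sigma$-field of each of these topologies is $\cF$.
    \item[(ii)] For every sequence $r=(r_j)_{j\ge1}$ of positive reals, the set
    \begin{equation*}
      H_r:=\{x\in D\,:\,K_{1/j}(x)\le r_j\text{ for all }j\}
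    \end{equation*}
    is $\rho$-compact, and $\rho$ and $S$ induce the same topology on it.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The inclusions $\rho\subseteq\Sigma$ and $mJ_1\subseteq J_1$ are immediate. Let $x^n\to_Sx$ and let $G$ be admissible. A weak$^*$ convergent sequence converges uniformly on compact subsets of $C$. Hence $\limsup_np_G(x^n-x)\le2\epsilon\sup_{g\in G}|g|_*$ for every $\epsilon>0$. So $x^n\to x$ in $\Sigma$, which proves $\Sigma\subseteq S$.

  We turn to (ii). The set $H_r$ is $\rho$-closed by Proposition~\ref{prop:duality}, and thus $\rho$-compact by Theorem~\ref{thm:compact}. Let $F$ be $S$-closed and let $x^n\in F\cap H_r$ converge to $x$ in $\rho$. Some subsequence is $\to_S$-convergent, necessarily to $x$, so $x\in F$. Thus $F\cap H_r$ is $\rho$-closed, as required.

  Now let $x^n\to x$ in $mJ_1$, with time changes $\lambda_n$. Given $c>0$, take a c\`adl\`ag $v$ of finite variation on $[-1,T+1]$ within distance $c/2$ of $\tilde x$. For large $n$, the path $v\circ\lambda_n^{-1}$ is within distance $c$ of $\tilde x^n$, so $K_c(x^n)\le|v_{-1}|+\TV(v)$. Hence $x$ and all $x^n$ lie in one set $H_r$. Moreover, $x^n\to x$ boundedly, at $T$ and outside a countable set. So $\rho(x^n,x)\to0$, and (ii) gives convergence in $S$. This proves $S\subseteq mJ_1$.

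  Finally, the coordinates are $\rho$-Borel, and the Borel $\sigma$-field of $J_1$ is $\cF$, see \cite[Theorem~14.5]{Bil68}.
\end{proof}

\subsection{The topology $\Sigma$ via continuity of addition}

The definition of $\Sigma$ involves a particular family of test functions. We now show that this choice is forced.

\begin{theorem}\label{thm:sigma}
  \begin{enumerate}
    \item[(i)] Among the topologies on $D$ which are weaker than $mJ_1$ and make addition $D\times D\to D$ continuous, $\Sigma$ is the strongest.
    \item[(ii)] The locally convex space $(D,\Sigma)$ is complete.
  \end{enumerate}
\end{theorem}

In particular, $\Sigma$ is the strongest vector topology below $mJ_1$, and also the strongest one below $S$. Local convexity is not assumed in (i). Before the proof we describe the neighbourhoods of zero.

\begin{lemma}\label{lem:neighbourhood}
  Let $\Gamma\subseteq C$ be non-empty, compact, convex and symmetric, let $c>0$, and put $G:=\{g\in\Gamma\cap\G:|g|_*\le1/c\}$. If $p_G(x)<1$, then there is $v\in V$ with
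  \begin{equation*}
    \|x-v\|_\infty\le c\qquad\text{and}\qquad\sup_{h\in\Gamma}\Big|\int_{[0,T]}h\dd v\Big|\le1 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\Gamma_n$ be the set of $h\in C$ at distance at most $1/n$ from $\Gamma$. We claim that, for some $n$,
  \begin{equation}\label{eq:thicken}
    \ip{x}{g}\le1\quad\text{whenever }g\in\Gamma_n\cap\G\text{ and }|g|_*\le1/c .
  \end{equation}
  Otherwise, pick for each $n$ a function $g^n$ violating \eqref{eq:thicken}. A subsequence converges uniformly to some $g\in\Gamma$. Total variation is lower semicontinuous, so $g\in G$. By the continuity noted after \eqref{eq:basic}, $\ip{x}{g}\ge1$, which contradicts $p_G(x)<1$.

  Let $q$ be the Minkowski functional of $\Gamma_n$. It is a continuous norm on $C$ with closed unit ball $\Gamma_n\supseteq\Gamma$. By \eqref{eq:thicken} and homogeneity, $\ip{x}{g}\le\max\{q(g),c|g|_*\}$ on $\G$. It remains to apply Lemma~\ref{lem:split}.
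\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
  (i) The topology $\Sigma$ has the two stated properties by Lemma~\ref{lem:topologies}. Let $\sigma$ be another topology which has them. Translations are then homeomorphisms for $\sigma$. For each $\sigma$-neighbourhood $U$ of $0$ there is a $\sigma$-open set $W\ni0$ with $W+W+W\subseteq U$. Since uniform convergence implies $mJ_1$-convergence, $W$ contains a ball $\{\|y\|_\infty\le c\}$. We use this notation in both of the following steps.

  We first show that $\sigma\subseteq S$, following the argument for vector topologies in \cite[Section~4]{Jak18}. Let $x^n\to_Sx$ and let $U,W,c$ be as above. It suffices to find $n$ with $x^n\in x+U$. Put
  \begin{equation*}
    t^n_0:=0,\qquad t^n_{i+1}:=\inf\{t\in(t_i^n,T]\,:\,|x^n_t-x^n_{t^n_i}|>c\},
  \end{equation*}
  with $\inf\emptyset=\infty$, and let $w^n$ equal $x^n_{t_i^n}$ on $[t_i^n,t_{i+1}^n)\cap[0,T]$. Then $\|x^n-w^n\|_\infty\le c$. Between consecutive finite times $t_i^n$ the path $x^n$ moves by at least $c$, so any path within distance $c/4$ of it moves by at least $c/2$. The number of these times is therefore at most $1+2K_{c/4}(x^n)/c$. This is bounded in $n$, and so is $\|x^n\|_\infty$.

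  Passing to a subsequence, we may thus write $w^n=\sum_{i=0}^ma_i^n\1_{[t_i^n,T]}$ with a fixed $m$, where $a_i^n\to a_i$ and $t_i^n\to t_i$. Each summand converges in $mJ_1$, hence in $\sigma$. By continuity of addition, $w^n\to w:=\sum_{i=0}^ma_i\1_{[t_i,T]}$ in $\sigma$. For $g\in\G$ we have $\ip{w^n-x^n}{g}\to\ip{w-x}{g}$, so \eqref{eq:norm} gives $\|w-x\|_\infty\le c$. Consequently, for large $n$,
  \begin{equation*}
    x^n-x=(x^n-w^n)+(w^n-w)+(w-x)\in W+W+W\subseteq U .
  \end{equation*}

  We now show that $\sigma\subseteq\Sigma$. Let $U,W,c$ be as above; we know by now that $W$ is $S$-open. Closed balls of $V$ are weak$^*$ metrizable, and weak$^*$ convergence of a sequence implies $\to_S$-convergence. Hence $W$ meets each closed ball of $V$ in a relatively weak$^*$ open set. By the Banach--Dieudonn\'e theorem \cite[Section~V.5]{DS58}, a set with this property which contains $0$ also contains
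  \begin{equation*}
    \Big\{v\in V\,:\,\sup_{h\in\Gamma}\Big|\int_{[0,T]}h\dd v\Big|\le1\Big\}
  \end{equation*}
  for some compact $\Gamma\subseteq C$. We may enlarge $\Gamma$ to be convex and symmetric. For the admissible set $G$ of Lemma~\ref{lem:neighbourhood}, we obtain $\{p_G<1\}\subseteq W+W\subseteq U$.

  (ii) Let $(x^\alpha)$ be a Cauchy net. The functionals $\ip{x^\alpha}{\cdot}$ converge, uniformly on each admissible set, to a linear functional $\ell$ on $\G$. So $\ell$ is continuous for the uniform norm on each admissible set.

  Fix $c>0$. There is $n$ such that $\ell(g)\le1$ whenever $\|g\|_\infty\le1/n$ and $|g|_*\le1/c$. Indeed, a sequence of counterexamples would form, together with $0$, an admissible set on which $\ell$ is discontinuous. Hence $\ell(g)\le n\|g\|_\infty+c|g|_*$, and Lemma~\ref{lem:split} gives $v^c\in V$ with $|\ell-\ip{v^c}{\cdot}|\le c|\cdot|_*$. By \eqref{eq:norm}, $\|v^c-v^{c'}\|_\infty\le c+c'$. So $v^c$ converges uniformly to some $x\in D$ as $c\downarrow0$. Then $\ell=\ip{x}{\cdot}$, which means that $x^\alpha\to x$ in $\Sigma$.
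\end{proof}

\section{Prokhorov's theorem for c\`adl\`ag processes}\label{sec:laws}

Throughout this section $\tau$ is any topology with $\Sigma\subseteq\tau\subseteq S$. Examples are $\Sigma$, $S$, and the topology $S^*$ of \cite{Kii20}, which is generated by the $S$-continuous real functions. All measures are defined on $\cF$. The \emph{$\tau$-weak topology} is the weakest one which makes $\mu\mapsto\int f\dd\mu$ continuous for every $f$ in the space $C_b(D,\tau)$ of bounded $\tau$-continuous functions. It is Hausdorff, since $\rho\subseteq\tau$.

\subsection{Tightness via weak compactness}

A family $\cP$ of positive measures is \emph{uniformly $S$-tight} if for every $\epsilon>0$ there is an $S$-compact set $H$ with $P(D\setminus H)\le\epsilon$ for all $P\in\cP$. Our main result is the following; closures and compactness refer to the space of probability measures.

\begin{theorem}\label{thm:prokhorov}
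  For a non-empty family $\cP$ of probability measures on $D$, the following are equivalent:
  \begin{enumerate}
    \item[(i)] $\cP$ satisfies \eqref{eq:stricker};
    \item[(ii)] $\lim_{R\to\infty}\sup_{P\in\cP}P(K_c>R)=0$ for every $c>0$;
    \item[(iii)] $\cP$ is uniformly $S$-tight;
    \item[(iv)] $\cP$ is relatively compact in the $\tau$-weak topology;
    \item[(v)] every sequence in $\cP$ has a $\tau$-weakly convergent subsequence;
    \item[(vi)] $\sup_{P\in\cP}\int f_n\dd P\to0$ whenever $f_n\in C_b(D,\tau)$ decrease pointwise to $0$;
    \item[(vii)] for every $f\in C_b(D,\tau)$, the map $P\mapsto\int f\dd P$ attains its supremum on the $\tau$-weak closure of $\cP$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The equivalence of (i)--(iii) and the passage from tightness to compactness are due to Jakubowski~\cite{Jak97a} and Kiiski~\cite{Kii20}. The new assertion is that each of (iv)--(vii) implies tightness, and it is strongest for $\tau=\Sigma$. The use of (vi) as an intermediate step is classical. It appears in the study of Prokhorov spaces, such as hemicompact $k$-spaces, in \cite{FGH72,MW72}.

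  In financial terms, $\cP$ is a set of pricing models, (vi) is continuity from above of the upper price, and (vii) is the existence of an extremal model for every payoff. Bounds on crossings are used to obtain such properties in \cite{GTT17,Kii20,CKPS21}. The theorem shows that they are also necessary.
\end{remark}

The converse implications all come from the next statement. It turns a failure of (ii) into a decreasing sequence of continuous seminorms.

\begin{proposition}\label{prop:seminorms}
  Let $c,\eta>0$ and let $\nu_n$, $n\ge1$, be finite positive measures with $\nu_n(K_c>n)>\eta$. Then there are finite non-empty sets
  \begin{equation*}
    G_n\subseteq\{g\in\G\,:\,\|g\|_\infty\le1/n,\ |g|_*\le1/c\}
  \end{equation*}
  such that the seminorms $p_n(x):=\sup_{m\ge n}p_{G_m}(x)$ are $\Sigma$-continuous, decrease pointwise to $0$, and satisfy $\nu_n(p_n>1)>\eta$ for all $n$.
\end{proposition}

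\begin{proof}
  Fix $n$. By Proposition~\ref{prop:duality},
  \begin{equation*}
    \{K_c>n\}=\bigcup_{g\in\G_0,\ \|g\|_\infty\le1}\Big\{x\in D\,:\,\Big\langle x,\frac{g}{n+c|g|_*}\Big\rangle>1\Big\}.
  \end{equation*}
  The union is countable, so finitely many of its members already cover a set of $\nu_n$-measure greater than $\eta$. Let $G_n$ consist of the corresponding functions $g/(n+c|g|_*)$. They satisfy the two norm bounds, and $\nu_n(p_{G_n}>1)>\eta$.

  The set $\bigcup_{m\ge n}G_m$ is $|\cdot|_*$-bounded and can be listed as a sequence tending to $0$ in $C$. It is therefore admissible, and $p_n$ is $\Sigma$-continuous. Finally, \eqref{eq:basic} gives
  \begin{equation*}
    p_n(x)\le\frac{K_\epsilon(x)}{n}+\frac{\epsilon}{c}\qquad\text{for every }\epsilon>0,
  \end{equation*}
  so $p_n(x)\downarrow0$.
\end{proof}

To handle (vii) we use Simons' inequality~\cite{Sim72}. Let $(\varphi_n)_n$ be a uniformly bounded sequence of real functions on a set $Z$. Suppose that $\sum_n\lambda_n\varphi_n$ attains its supremum on $Z$ whenever $\lambda_n\ge0$ and $\sum_n\lambda_n=1$. Then
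\begin{equation}\label{eq:simons}
  \sup_{z\in Z}\limsup_{n\to\infty}\varphi_n(z)\ge\inf\Big\{\sup_Z\varphi\,:\,\varphi\in\operatorname{conv}\{\varphi_n:n\ge1\}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prokhorov}]
  Assume (i) and fix $\epsilon>0$. A union bound over rational $a<b$ gives $H\in\cF$ such that $P(H)\ge1-\epsilon$ for all $P\in\cP$, and such that $\|\cdot\|_\infty$ and these $N^{a,b}$ are bounded on $H$. By monotonicity in the interval, every $N^{a,b}$ is bounded on $H$. Theorem~\ref{thm:compact} now yields (ii). Similarly, under (ii) a union bound gives a set $H_r$ with $P(H_r)\ge1-\epsilon$ for all $P\in\cP$. This yields (i) by Theorem~\ref{thm:compact}, and (iii) by Lemma~\ref{lem:topologies}. Dini's theorem shows that (iii) implies (vi).

  Next we show that (vi) implies (ii). If (ii) fails, there are $c,\eta>0$ and $P_n\in\cP$ with $P_n(K_c>n)>\eta$. Let $p_n$ be given by Proposition~\ref{prop:seminorms}. The functions $f_n:=p_n\wedge1$ belong to $C_b(D,\tau)$ and decrease to $0$, while $\int f_n\dd P_n>\eta$. So (vi) fails. We have proved that (i), (ii), (iii) and (vi) are equivalent.

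  Assume (ii). Choose sets $H^m$ of the form $H_r$ such that $\cP$ is contained in
  \begin{equation*}
    \cQ:=\{Q\text{ a probability measure}\,:\,Q(H^m)\ge1-1/m\text{ for all }m\ge1\}.
  \end{equation*}
  On the separable metric space $(D,\rho)$, the family $\cQ$ is uniformly tight and weakly closed. So it is compact and metrizable in the $\rho$-weak topology. Let $f\in C_b(D,S)$. By Lemma~\ref{lem:topologies} and Tietze's theorem, $f$ agrees on $H^m$ with a $\rho$-continuous function $f^m$ satisfying $|f^m|\le\sup|f|$. Then
  \begin{equation*}
    \sup_{Q\in\cQ}\Big|\int f\dd Q-\int f^m\dd Q\Big|\le\frac{2\sup|f|}{m}.
  \end{equation*}
  Hence $Q\mapsto\int f\dd Q$ is $\rho$-weakly continuous on $\cQ$. The $\rho$-weak and $\tau$-weak topologies therefore coincide on $\cQ$, and (iv) and (v) follow. Clearly (iv) implies (vii).

  It remains to derive (vi) from (v) and from (vii). Let $f_n\in C_b(D,\tau)$ decrease to $0$, and suppose that $\int f_n\dd P_n>\eta>0$ for some $P_n\in\cP$ and all $n$. Under (v), a subsequence of $(P_n)_n$ has a limit $P$. Since $\int f_m\dd P_n>\eta$ for $n\ge m$, we get $\int f_m\dd P\ge\eta$ for all $m$, contradicting dominated convergence.

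  Under (vii), let $Z$ be the closure of $\cP$ and $\varphi_n(P):=\int f_n\dd P$. Inequality \eqref{eq:simons} applies because $\sum_n\lambda_nf_n\in C_b(D,\tau)$. Its left-hand side is $0$. Any convex combination of $\varphi_1,\dots,\varphi_n$ dominates $\varphi_n$, so its right-hand side is at least $\eta$. This is again a contradiction.
\end{proof}

\begin{remark}\label{rem:extensions}
  The necessity of \eqref{eq:stricker} carries over to $D([0,\infty);\R^d)$. There the $S$ topology of \cite[Section~5]{Jak18} makes the seminorms $\sup_{g\in G}|\int_{(0,T]}x^i\dd g|$ continuous, for all $T$, all $i\le d$ and all admissible $G$. Let $\chi$ equal $1$ on $[0,T]$ and decrease linearly to $0$ at $T+1$. On the interval $[0,T+1]$ we have
  \begin{equation*}
    \ip{\chi x^i}{g}=-\int_{(0,T+1]}x^i\dd\hat g,\qquad\text{where }\hat g_t:=\int_{(0,t]}\chi\dd g .
  \end{equation*}
  The map $g\mapsto\hat g$ is bounded for both norms, so it preserves admissibility. Thus $x\mapsto\chi x^i$ is continuous into $(D([0,T+1];\R),\Sigma)$. Applying Theorem~\ref{thm:prokhorov} to the image measures, we see that a weakly relatively compact family satisfies \eqref{eq:stricker} for every coordinate and every $T$.
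\end{remark}

\subsection{Signed measures and convergence in distribution}

The monotonicity used above is not available for signed measures. Nor does it help for a sequence whose limit is not known to be a measure. In both cases we combine Proposition~\ref{prop:seminorms} with a reduction to $\ell^1$, a device which goes back to Conway~\cite{Con67}.

\begin{theorem}\label{thm:signed}
  Let $\cM$ be a family of finite signed measures on $D$. Assume that either
  \begin{enumerate}
    \item[(i)] $\cM$ is relatively compact in the $\tau$-weak topology, or
    \item[(ii)] $\cM=\{\mu_n:n\ge1\}$, and $\int f\dd\mu_n$ has a finite limit for every $f\in C_b(D,\tau)$.
  \end{enumerate}
  Then $\{|\mu|:\mu\in\cM\}$ is bounded in total mass and uniformly $S$-tight. In case \textup{(ii)} there is a finite signed measure $\mu_\infty$ such that $\int f\dd\mu_n\to\int f\dd\mu_\infty$ for all $f\in C_b(D,S)$.
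\end{theorem}

\begin{remark}
  If $\tau$ is completely regular, the strict topology $\beta_0$ on $C_b(D,\tau)$ is the topology of uniform convergence on bounded uniformly tight sets of measures, see \cite{Sen72}. Theorem~\ref{thm:signed} therefore identifies $\beta_0$, which underlies the duality in \cite{Kii20,CKPS21}, as the Mackey topology of the pairing with measures.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
  The total mass of $|\mu|$ is the norm of $\mu$ as a functional on $C_b(D,\rho)$. So boundedness follows from the Banach--Steinhaus theorem.

  Suppose that uniform tightness fails. By Lemma~\ref{lem:topologies}(ii) and a union bound, there are then $c,\eta>0$ and $\nu_n\in\cM$ with $|\nu_n|(K_c>n)>\eta$. Apply Proposition~\ref{prop:seminorms} to the measures $|\nu_n|$. As $p_n\downarrow0$, we can choose $n_1<n_2<\dots$ inductively so that
  \begin{equation*}
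    |\nu_{n_k}|(O_k)>\eta,\qquad\text{where }O_k:=\{p_{n_k}>1>p_{n_{k+1}}\}.
  \end{equation*}
  The sets $O_k$ are pairwise disjoint. For $M_k$ large enough, the $\Sigma$-continuous function
  \begin{equation*}
    \psi_k:=\min\big\{1,\ M_k(p_{n_k}-1)^+,\ M_k(1-p_{n_{k+1}})^+\big\}
  \end{equation*}
  satisfies $\int\psi_k\dd|\nu_{n_k}|>\eta$. Hence there is a $\rho$-continuous $h_k$ with $|h_k|\le1$ such that $f_k:=h_k\psi_k$ satisfies
  \begin{equation}\label{eq:hump}
    \int f_k\dd\nu_{n_k}>\eta .
  \end{equation}

  The function $f_k$ vanishes outside $O_k$. So for $a\in\ell^\infty$ the sum $\sum_ka_kf_k$ is bounded. It is also $\Sigma$-continuous, because it reduces to a finite sum on each of the open sets $\{p_n<1\}$, and these cover $D$. Consequently, the map
  \begin{equation*}
    L\mu:=\Big(\int f_k\dd\mu\Big)_{k\ge1}\in\ell^1
  \end{equation*}
  is continuous from the $\tau$-weak topology to the weak topology of $\ell^1$. Thus $L(\cM)$ is weakly relatively compact, or is the range of a weakly Cauchy sequence. In $\ell^1$ either property implies relative compactness in norm, by the theorems of Schur and Eberlein--\v Smulian. In particular, $\sup_{\mu\in\cM}|\int f_k\dd\mu|\to0$ as $k\to\infty$, which contradicts \eqref{eq:hump}.

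  In case (ii), start from any subsequence and pass to a further one along which the masses of $\mu_n^+$ and $\mu_n^-$ converge. A part whose mass tends to $0$ can be ignored. Any other part can be normalised, and Theorem~\ref{thm:prokhorov} with $\tau=S$ applies to it. So some further subsequence of $(\mu_n)_n$ converges $S$-weakly to a finite signed measure. All such limits agree on $C_b(D,\rho)$ and hence coincide, which proves the last claim.
\end{proof}

We finally come to convergence in distribution. Let $X^n,X$ be c\`adl\`ag processes on $[0,T]$. Following \cite{Jak97a}, we write $X^n\stackrel{*}{\Rightarrow}X$ if every subsequence has a further subsequence $(n_k)_k$ with the following property. There are copies $Y^k$ of $X^{n_k}$ and $Y$ of $X$, defined on $[0,1]$ with Lebesgue measure, such that $Y^k\to Y$ in $S$ almost surely, and such that for every $\epsilon>0$ some $S$-compact set contains all the $Y^k$ simultaneously with probability at least $1-\epsilon$. Jakubowski proved that every uniformly $S$-tight sequence has a subsequence which admits such a representation, for some limit law; see \cite[Section~3]{Jak97a} and \cite{Jak97b}.

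\begin{theorem}\label{thm:convergence}
  The following are equivalent:
  \begin{enumerate}
    \item[(i)] $X^n\stackrel{*}{\Rightarrow}X$;
    \item[(ii)] $\limsup_n\P(X^n\in F)\le\P(X\in F)$ for every $S$-closed set $F$;
    \item[(iii)] $\E f(X^n)\to\E f(X)$ for every $f\in C_b(D,\tau)$;
    \item[(iv)] for every sequence $(g_k)_k$ in $\G$ with $\|g_k\|_\infty\to0$ and $\sup_k|g_k|_*<\infty$, the random sequences $(\ip{X^n}{g_k})_k$ converge in law to $(\ip{X}{g_k})_k$ in the Banach space $c_0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Fatou's lemma along subsequences shows that (i) implies (ii). Applying (ii) to the sets $\{f\ge t\}$ and $\{-f\ge t\}$, and integrating in $t$, gives (iii). For $(g_k)_k$ as in (iv), the map $\Lambda x:=(\ip{x}{g_k})_k$ takes values in $c_0$ by \eqref{eq:basic}. It is $\Sigma$-continuous because $\{g_k:k\ge1\}$ is admissible. So (iii) implies (iv).

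  Assume (iv), and suppose that the laws of the $X^n$ violate condition (ii) of Theorem~\ref{thm:prokhorov}. Every finite family satisfies that condition. So, after passing to a subsequence and relabelling, we have $\P(K_c(X^n)>n)>\eta$ for all $n$ and some $c,\eta>0$. Take $G_n$ and $p_n$ from Proposition~\ref{prop:seminorms}, and let $(g_k)_k$ list the elements of $G_1,G_2,\dots$ in turn. Each $p_m$ is then a continuous function of $\Lambda x$, and $p_m\ge p_n$ for $n\ge m$. Hence
  \begin{equation*}
    \eta\le\limsup_{n\to\infty}\P\big(p_m(X^n)\ge1\big)\le\P\big(p_m(X)\ge1\big)\qquad\text{for all }m .
  \end{equation*}
  This is impossible, since $p_m(X)\downarrow0$.

  The laws of the $X^n$ are therefore uniformly $S$-tight. By Jakubowski's theorem, every subsequence has a further subsequence with a representation as above, with some limit $Y$. Applying (iv) to sequences with finitely many non-zero terms, we see that $(\ip{Y}{g})_{g\in\G_0}$ and $(\ip{X}{g})_{g\in\G_0}$ have the same law. These functionals generate $\cF$, so $Y$ is a copy of $X$, and (i) follows.
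\end{proof}

We close with two examples which show the limits of Theorem~\ref{thm:convergence}.

\begin{remark}
  For deterministic paths, convergence in $S$ can be tested with one linear functional at a time, uniformly over admissible sets \cite[Section~3]{Jak18}. For processes this is false, which is why $c_0$ appears in (iv). Let $X^n$ take independent symmetric values $\pm1$ on the intervals $[(i-1)T/n,iT/n)$, $1\le i\le n$, and let $X^n_T=0$. Then
  \begin{equation*}
    \E\ip{X^n}{g}^2=\sum_{i=1}^n\big(g_{iT/n}-g_{(i-1)T/n}\big)^2\le\TV(g)\sup_{|t-s|\le T/n}|g_t-g_s| .
  \end{equation*}
  This tends to $0$ uniformly over every admissible set. However, $N^{-1/2,1/2}(X^n)\to\infty$ in probability, so no subsequence converges $\tau$-weakly.
\end{remark}

\begin{remark}
  The passage to subsequences in the definition of $\stackrel{*}{\Rightarrow}$ cannot be avoided; for the same phenomenon in the space of finite sequences, see \cite{BK02}. Let $I_j$ be open intervals whose lengths tend to $0$ and which cover every point of $[0,1]$ infinitely often. For $j,k\ge1$, let $y^{j,k}$ be the indicator of a union of $j$ non-empty intervals $[s,t)\subseteq[0,T/(k+1))$ with disjoint closures. With $U$ uniform on $[0,1]$, put
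  \begin{equation*}
    X^{j,k}:=U+\1_{I_j}(U)\,y^{j,k}.
  \end{equation*}
  For fixed $j$ we have $X^{j,k}\to_SU$ as $k\to\infty$, while $\P(X^{j,k}\ne U)\le|I_j|$ for all $k$. So, enumerated in any order, these processes converge $S$-weakly to the constant path $U$.

  Suppose that copies $Y^{j,k}$ converged in $S$ almost surely along the whole enumeration, to a limit $Y$. The terminal values then converge, so $Y_T\in[0,1]$, and $Y_T\in I_j$ for infinitely many $j$. For each such $j$ and all large $k$ we have $Y^{j,k}_T\in I_j$. This forces $Y^{j,k}=Y^{j,k}_T+y^{j,k}$, and hence $K_{1/4}(Y^{j,k})\ge j/2$. But a convergent sequence together with its limit is compact, and $K_{1/4}$ is bounded on $S$-compact sets, by Theorem~\ref{thm:prokhorov} applied to Dirac measures. This is a contradiction.
\end{remark}

\end{document}
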